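# Stochastic cosmological lensing beyond the Gaussian and Born approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A narrow light beam is lensed by discrete clumps of matter, whose tidal fields are far from Gaussian and whose effects do not simply add. We account for both facts, treating Ricci and Weyl lensing as general isotropic white noises. We prove sharp bounds on the angular distance along an individual ray, and reduce its probability distribution to a radial heat equation, with explicit error bounds. Two further results hold at any lensing strength: (1) the variance of the squared distance follows exactly from six linear differential equations; (2) for point masses, the distribution has an essential singularity at the Kantowski-Dyer-Roeder distance, whose exponent and coefficient we determine. Finally, we consider a Swiss-cheese model whose published ray-tracing dispersion exceeds the Gaussian prediction by a factor 1.7. Our formula gives 1.8 with no fitted parameter, whereas the Born approximation gives 2.4.

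## 1 Introduction

The beam from a small, distant source mostly passes between the concentrations of matter in the Universe. It is less focused than in a homogeneous model, but it is sheared by the clumps that it misses [1, 2]. The Kantowski-Dyer-Roeder (KDR) distance [3, 4] describes the first effect. The second makes the distance random, and its distribution has mostly been obtained by sampling [5, 6].

Fleury, Larena and Uzan [7], hereafter FLU, gave an analytical theory in which the curvature along the ray is a Gaussian white noise. From the resulting Fokker-Planck-Kolmogorov equations they obtained an exact equation for $\langle D_{\rm A}^2\rangle$, and perturbative expressions for the mean and variance of the angular distance $D_{\rm A}$. In a Swiss-cheese model their mean agreed with ray tracing, but their standard deviation was too small by a factor 1.7. They traced this numerically to non-Gaussianity. They left open its analytical treatment, as well as a criterion for the validity of the Gaussian theory.

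Non-Gaussian statistics are tractable when the contributions of the lenses add, as they do in a single plane [8]. Baltabay and Vaskonen [9] recently obtained the full magnification distribution in this way, from a Kolmogorov-Feller equation. Their solution rests on the Born approximation, which omits the coupling between lenses. That coupling was included by Lee et al. [10] for the high-magnification end of the distribution at low optical depth. Zhang et al. [11] combine nonlinear propagation and non-Gaussian sources in a diagrammatic expansion of correlation functions, for weakly distorted images. None of these works gives the distribution of $D_{\rm A}$ with a controlled error.

Our goal is to provide that distribution, without the Gaussian or the Born approximation. The main idea is to write the beam area as the determinant of a Hermitian operator, whose first two traces control the distance. The heat equation (4.2) then yields the distribution, with the errors (5.3)–(5.5). We also obtain the exact edge behaviour (5.6), the exact moment equations (5.8), and a variance formula (5.11) which contains the leading-order result of FLU as a special case.

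Several ingredients are classical. The determinant formula is of Gel'fand-Yaglom type [12], and the underlying positivity argument is that of the magnification theorem [13]. Formal expansions of the distance in powers of the curvature are well known [2, 3, 14]. Quadratic functionals of Brownian and stable processes have long been studied with Sturm-Liouville equations and auxiliary processes [15, 16]. To our knowledge, the bounds and the lensing results listed above are new.

Section 2 deals with an individual ray. Section 3 states the statistical hypotheses, and Section 4 derives the heat equation. Section 5 contains the results on the distribution and its moments, which Section 6 applies to the Swiss-cheese model. Two technical arguments are given in appendices.

## 2 Propagation of narrow light beams: a determinant and two bounds

No statistical assumption is made in this section.

### 2.1 Jacobi matrix and reference distance

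The affine parameter $v$ runs from $0$ at the observer to $v_{\rm s}$ at the source, and a dot denotes ${\rm d}/{\rm d}v$. Write the Ricci lensing scalar as $\mathscr R_0+\delta\mathscr R$, with $\mathscr R_0$ continuous, and the Weyl scalar as $\mathscr W=\mathscr W_1+{\rm i}\mathscr W_2$. The Jacobi matrix obeys

$$
\ddot{\boldsymbol{\mathcal D}}=\left[(\mathscr R_0+\delta\mathscr R)\mathbf 1_2+\begin{pmatrix}-\mathscr W_1&\mathscr W_2\\ \mathscr W_2&\mathscr W_1\end{pmatrix}\right]\boldsymbol{\mathcal D},
\qquad \boldsymbol{\mathcal D}(0)=0,\quad \dot{\boldsymbol{\mathcal D}}(0)=\mathbf 1_2 .
\tag{2.1}
$$

The reference distance solves $\ddot D_0=\mathscr R_0D_0$ with $D_0(0)=0$ and $\dot D_0(0)=1$. We assume it positive on $(0,v_{\rm s}]$. Our object of study is the signed relative area

$$
X\equiv\frac{\det\boldsymbol{\mathcal D}(v_{\rm s})}{D_0^2(v_{\rm s})},\qquad \frac{D_{\rm A}}{D_0}=\sqrt{|X|}.
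$$

A ray is *caustic-free* if $\det\boldsymbol{\mathcal D}$ does not vanish on $(0,v_{\rm s}]$. We denote this event by $\mathcal F$.

The background enters through

$$
t(v)=\int_v^{v_{\rm s}}\frac{{\rm d}v'}{D_0^2(v')},\qquad \ell=D_0^2\,t,\qquad c(v,v')=\frac{\min(t,t')}{\max(t,t')},
\tag{2.2}
$$

where primed quantities are evaluated at $v'$. The length $\ell$ is the usual lensing efficiency, and $1-c$ is the usual coupling coefficient of two lens planes [10]. We define

$$
\kappa=-\int\ell\,\delta\mathscr R\,{\rm d}v,\qquad
h^2=\iint c\,\ell\ell'\,\delta\mathscr R\,\delta\mathscr R'\,{\rm d}v\,{\rm d}v',\qquad
Q=\iint c\,\ell\ell'\,\mathscr W\,\mathscr W'^*\,{\rm d}v\,{\rm d}v',
\tag{2.3}
$$

with integrals over $[0,v_{\rm s}]$. Since ${\rm d}(t^2)/{\rm d}v=-2\ell/D_0^4$,

$$
Q=2\int\ell\,|\sigma_{\rm lin}|^2\,{\rm d}v,\qquad \sigma_{\rm lin}(v)=\frac1{D_0^2(v)}\int_0^vD_0^2\,\mathscr W\,{\rm d}v',
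\tag{2.4}
$$

and similarly for $h^2$, so both are nonnegative. The Born approximation is $X\approx(1-\kappa)^2-Q_{\rm B}$, where $Q_{\rm B}$ is obtained from $Q$ by setting $c=1$.

### 2.2 The determinant formula

We first concentrate the fluctuations on thin screens at $0<v_1<\dots<v_n<v_{\rm s}$, so that $\delta\mathscr R=\sum r_i\delta(v-v_i)$ and $\mathscr W=\sum w_i\delta(v-v_i)$. Our estimates will not depend on $n$. Appendix A extends them to continuous curvature and to white noise. Set $\kappa_i=-\ell_ir_i$ and $\gamma_i=\ell_iw_i$. In a circular-polarisation basis, the tidal matrix of screen $i$, multiplied by $\ell_i$, is

$$
N_i=\begin{pmatrix}-\kappa_i&\gamma_i\\ \gamma_i^*&-\kappa_i\end{pmatrix}.
$$

Let $\Delta=\boldsymbol{\mathcal D}/D_0$. The matrix $D_0^2\dot\Delta$ is constant between screens and jumps by $N_i\Delta_i/t_i$ at $v_i$. Therefore

$$
\Delta_j=\mathbf 1_2+\sum_i\Lambda_{ji}\Delta_i,\qquad \Lambda_{ji}=\frac{(t_i-t_j)_+}{t_i}N_i,\qquad \Delta(v_{\rm s})=\mathbf 1_2+\sum_iN_i\Delta_i,
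$$

where $x_+=\max(x,0)$. Let $E$ be the column of $n$ identity blocks and $N$ the row $(N_1,\dots,N_n)$. As $\Lambda$ is strictly triangular, $\det(1-\Lambda)=1$, and

$$
X=\det\left[\mathbf 1_2+N(1-\Lambda)^{-1}E\right]=\det(1-\Lambda+EN).
$$

The $(j,i)$ block of $EN-\Lambda$ is $\min(t_i,t_j)N_i/t_i$. Conjugation by ${\rm diag}(\sqrt{t_i})$ gives

$$
X=\det\left[\delta_{ij}\mathbf 1_2+\rho_{ij}N_j\right],\qquad \rho_{ij}=\sqrt{c_{ij}} .
\tag{2.5}
$$

Now $\rho$ is the Gram matrix of the unit vectors $e_i=t_i^{-1/2}\,1_{[0,t_i]}$ in $L^2(0,\infty)$. Hence

$$
X=\det(1+K),\qquad K=\begin{pmatrix}-R&M\\ M^\dagger&-R\end{pmatrix},\qquad R=\sum_i\kappa_ie_ie_i^{\rm T},\quad M=\sum_i\gamma_ie_ie_i^{\rm T}.
\tag{2.6}
$$

The quantities (2.3) are the traces $\kappa={\rm tr}R$, $h^2={\rm tr}R^2$ and $Q={\rm tr}MM^\dagger$.

The same operator detects caustics. By Jacobi's criterion, a ray is caustic-free if and only if the index form of (2.1) is positive definite on deviation vectors that vanish at both ends. Writing such a vector as $D_0u(t)$, with $u(0)=0$, the index form becomes

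$$
\int_0^\infty\left|\frac{{\rm d}u}{{\rm d}t}\right|^2{\rm d}t+\sum_i\frac{u(t_i)^\dagger N_iu(t_i)}{t_i}.
$$

This is the quadratic form of $1+K$ evaluated on ${\rm d}u/{\rm d}t$. Thus $\mathcal F$ is equivalent to $1+K>0$.

### 2.3 Bounds on the angular distance

Suppose $h<1$, and let $s_k$ be the singular values of $(1-R)^{-1/2}M(1-R)^{-1/2}$. Because $\|R\|\le h$, Eq. (2.6) gives

$$
X=\det(1-R)^2\prod_k(1-s_k^2),\qquad \frac{Q}{(1+h)^2}\le\sum_ks_k^2\le\frac{Q}{(1-h)^2}.
\tag{2.7}
$$

The ray is caustic-free exactly when all $s_k<1$. In particular, **$h+\sqrt Q<1$ excludes caustics**. On a caustic-free ray, the product in (2.7) lies between $1-\sum s_k^2$ and $\exp(-\sum s_k^2)$.

For the first factor, apply the identity $\ln(1-x)+x=-x^2\int_0^1u\,{\rm d}u/(1-xu)$ to the eigenvalues of $R$. They lie in $[-h,h]$, and their squares sum to $h^2$, so

$$
(1-h)\,{\rm e}^{h}\le{\rm e}^{\kappa}\det(1-R)\le(1+h)\,{\rm e}^{-h}.
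$$

Every caustic-free ray with $h<1$ therefore satisfies

$$
\boxed{\;{\rm e}^{h-\kappa}\sqrt{[(1-h)^2-Q]_+}\;\le\;\frac{D_{\rm A}}{D_0}\;\le\;(1+h)\exp\left[-h-\kappa-\frac{Q}{2(1+h)^2}\right].\;}
\tag{2.8}
$$

If $\delta\mathscr R=0$, that is, if $D_0$ includes all the Ricci focusing, this becomes

$$
\sqrt{(1-Q)_+}\le D_{\rm A}/D_0\le{\rm e}^{-Q/2}.
\tag{2.9}
$$

This is a two-sided, quantitative form of the magnification theorem $D_{\rm A}\le D_0$. Both bounds are sharp. A single screen attains the lower one. Many equal screens with $t_{i+1}/t_i\to0$ approach the upper one, since the $e_i$ then become orthogonal.

## 3 Small-scale lensing as a Lévy process

### 3.1 Hypotheses

We now take $\mathscr R_0=\langle\mathscr R\rangle$, where brackets denote an average over lines of sight at fixed $v_{\rm s}$. For opaque clumps, $D_0$ is then the KDR distance. We retain two hypotheses of FLU and drop Gaussianity.

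**White noise.** The integrals of $(\delta\mathscr R,\mathscr W)$ over disjoint intervals are independent.

**Isotropy.** Their laws are invariant under a change of the phase of $\mathscr W$. The modulus of the Weyl term may be correlated with the Ricci term.

The increment $(r,w)$ over ${\rm d}v$ is described by

$$
\left\langle{\rm e}^{{\rm i}kr+{\rm i}\,{\rm Re}(q^*w)}\right\rangle={\rm e}^{-\psi(v;k,|q|)\,{\rm d}v},
$$

where $\psi$ has the Lévy-Khintchine form [17]

$$
\psi(v;k,q)=\frac{c_{\mathscr R}k^2+c_{\mathscr W}q^2}{2}+\int\left[1+{\rm i}kr-{\rm e}^{{\rm i}kr}J_0(q|w|)\right]{\rm d}\nu_v(r,w).
\tag{3.1}
$$

Here $\nu_v$ is the rate of encounters producing a kick $(r,w)$. FLU treated the case $\nu=0$. We assume that $\int[r^2+\min(|w|^2,1)]\,{\rm d}\nu_v$ is finite, which allows point masses. We also assume that $c_{\mathscr R}$, $c_{\mathscr W}$ and the integrals against $\nu_v$ that we use are continuous in $v$.

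### 3.2 Cumulant amplitudes

When fourth moments exist, we use the amplitudes

$$
\begin{aligned}
C_{\mathscr R}&=c_{\mathscr R}+\int r^2\,{\rm d}\nu,& C_{\mathscr W}&=c_{\mathscr W}+\frac12\int|w|^2\,{\rm d}\nu,\\
C_3&=\int r\,(r^2-|w|^2)\,{\rm d}\nu,& C_4&=\int(r^2-|w|^2)^2\,{\rm d}\nu .
\end{aligned}
\tag{3.2}
$$

The first two are those of FLU. With ${\rm d}\varepsilon=2\ell^2C_{\mathscr W}\,{\rm d}v$, the dimensionless strengths are

$$
a=\int\ell^2C_{\mathscr R}\,{\rm d}v=\langle\kappa^2\rangle,\qquad
\varepsilon=\int{\rm d}\varepsilon=\langle Q\rangle,\qquad
\eta=\int\ell^4C_4\,{\rm d}v,\qquad
g^2=\iint c^2\,{\rm d}\varepsilon\,{\rm d}\varepsilon' .
\tag{3.3}
$$

## 4 The lensing heat equation

### 4.1 Joint distribution of $\kappa$ and $Q$

Although $Q$ couples every pair of deflectors, its kernel $c\,\ell\ell'=D_0^2D_0'^2\min(t^2,t'^2)$ is a Brownian covariance. Fix $s>0$, and let $y(v)$ be a planar Brownian motion in the time $t^2$, with generator $s\nabla^2$. It starts from $0$ at the source and runs towards the observer. We regard it as complex, and denote its average by $\mathbb E$. Then $\mathbb E[y\,y'^*]=4s\min(t^2,t'^2)$, and Gaussian integration gives

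$$
{\rm e}^{-sQ}=\mathbb E\exp\left({\rm i}\,{\rm Re}\int y^*D_0^2\,\mathscr W\,{\rm d}v\right).
$$

The exponent is linear in the noise. Exchanging the two averages, which is allowed because the integrand is bounded, we find

$$
\left\langle{\rm e}^{{\rm i}k\kappa-sQ}\right\rangle=\mathbb E\exp\left[-\int_0^{v_{\rm s}}\psi\big(v;-k\ell,D_0^2|y|\big)\,{\rm d}v\right].
\tag{4.1}
$$

Let $\Phi(v,y)$ be the right-hand side with the integral restricted to $[0,v]$, conditioned on $|y(v)|=y$. The Feynman-Kac formula and ${\rm d}(t^2)/{\rm d}v=-2\ell/D_0^4$ yield

$$
\boxed{\;
\begin{gathered}
\frac{\partial\Phi}{\partial v}=\frac{2s\ell}{D_0^4}\left(\frac{\partial^2\Phi}{\partial y^2}+\frac1y\frac{\partial\Phi}{\partial y}\right)-\psi\big(v;-k\ell,D_0^2y\big)\,\Phi,\\
\Phi(0,y)=1,\qquad \left\langle{\rm e}^{{\rm i}k\kappa-sQ}\right\rangle=\Phi(v_{\rm s},0).
\end{gathered}\;}
\tag{4.2}
$$

The relevant solution is bounded and regular at $y=0$. The singular coefficient at $v=0$ is harmless. Imposing $\Phi=1$ at $v_0>0$ changes (4.1) by $\mathcal O(v_0)$, because ${\rm Re}\,\psi\ge0$ and $\mathbb E|\psi|$ is bounded.

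Equation (4.2) determines the joint law of $(\kappa,Q)$ exactly. It is local, has one space variable, and contains the whole deflector population in its potential.

### 4.2 The Gaussian limit

For $\nu=0$, the variable $\kappa$ is Gaussian and independent of $Q$. At $k=0$, the ansatz $\Phi=F^{-1}\exp[-D_0^4\dot Fy^2/(8s\ell F)]$ solves (4.2) provided that

$$
\frac{\rm d}{{\rm d}v}\left(\frac{D_0^4}{\ell}\dot F\right)=4s\,C_{\mathscr W}D_0^4F,\qquad F(0)=1,\quad \left.\frac{D_0^4}{\ell}\dot F\right|_{0}=0.
\tag{4.3}
$$

Then $\langle{\rm e}^{-sQ}\rangle=1/F(v_{\rm s})$, a formula of Cameron-Martin type [15].

Now take any Weyl noise with the same $C_{\mathscr W}$, and $\delta\mathscr R=0$. Insert the inequalities $x^2/4-x^4/64\le1-J_0(x)\le x^2/4$ in (4.1), and use $\mathbb E(D_0^2|y|)^4=32s^2\ell^4$. This gives

$$
0\le\langle{\rm e}^{-sQ}\rangle-\frac1{F(v_{\rm s})}\le\frac{s^2\eta}{2}.
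\tag{4.4}
$$

The single number $\eta$ thus controls the error of the Gaussian hypothesis on the whole Laplace transform.

## 5 General analytical results

### 5.1 Distribution of the angular distance

#### 5.1.1 Ricci and Weyl noises with finite fourth moments

Return to the screens of §2.2. They are now independent, $\langle\kappa_i\rangle=0$, and each $\gamma_i$ has a uniform phase independent of $(\kappa_i,|\gamma_i|)$. With $p_i=\kappa_i^2-|\gamma_i|^2$, the discrete versions of (3.3) are

$$
a=\sum\langle\kappa_i^2\rangle,\qquad \varepsilon=\sum\langle|\gamma_i|^2\rangle,\qquad \eta=\sum\langle p_i^2\rangle .
$$

Expand (2.5) in principal minors and apply the Cauchy-Binet formula. Each term is a minor of $\rho\otimes\mathbf 1_2$ times a minor of ${\rm diag}(N_1,\dots,N_n)$. The first factor has modulus at most 1, being a minor of a Gram matrix of unit vectors. The second is zero or, up to a sign, a product of one minor from each $N_i$. These minors are $1$, $-\kappa_i$ (twice), $\gamma_i$, $\gamma_i^*$ and $p_i$. Hence $X$ is a combination of monomials

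$$
\prod_{i\in S}\kappa_i\prod_{i\in S'}p_i\prod_{i\in I}\gamma_i\prod_{i\in J}\gamma_i^*
\tag{5.1}
$$

on disjoint sets, with deterministic coefficients of modulus at most $2^{|S|}$. Moreover $|I|=|J|$, because $\rho\otimes\mathbf 1_2$ does not mix the two polarisations. Call $|S|+|S'|+|I|$ the *weight* of the monomial.

Up to second order in $K$, $\det(1+K)$ equals $1-2\kappa+2\kappa^2-h^2-Q$. The part of weight one is therefore

$$
U=\sum_i(p_i-2\kappa_i)-\sum_{i\ne j}c_{ij}\gamma_i\gamma_j^*,
\tag{5.2}
$$

and the coefficient of $\kappa_i\kappa_j$ is $4-2c_{ij}$. Set

$$
Y\equiv(1-\kappa)^2-Q=1+U+2\sum_{i<j}\kappa_i\kappa_j .
$$

Both $X-1-U$ and $X-Y$ contain only monomials of weight at least two, and both obey the same bound on the coefficients.

To estimate such a sum, write $p_i=\langle p_i\rangle+\tilde p_i$, and note that $\sum|\langle p_i\rangle|\le a+\varepsilon$. Collect the terms that have $j$ factors $\langle p_i\rangle$, given sets $I,J$ of size $m$, and a given set $T$ of $k$ screens carrying $\kappa_i$ or $\tilde p_i$. Their sum has modulus at most

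$$
\frac{(a+\varepsilon)^j}{j!}\prod_{i\in T}\big(2|\kappa_i|+|\tilde p_i|\big)\prod_{i\in I\cup J}|\gamma_i| .
$$

Sums with different $(I,J)$ are orthogonal, by averaging over the phases. Sums with the same $(I,J)$ and different $T$ are orthogonal because $\kappa_i$ and $\tilde p_i$ are centred. The root-mean-square of all the terms with given $(j,k,m)$ is thus at most

$$
\frac{(a+\varepsilon)^j}{j!}\,\frac{(2\sqrt a+\sqrt\eta)^k}{\sqrt{k!}}\,\frac{\varepsilon^m}{m!}.
$$

By the multinomial theorem and $k!\le d!$, the sum over $j+k+m=d$ is at most $\xi^d/\sqrt{d!}$, where

$$
\xi\equiv2\sqrt a+\sqrt\eta+a+2\varepsilon .
$$

Summing over the weight $d$ gives

$$
\boxed{\;\left\langle\left[X-(1-\kappa)^2+Q\right]^2\right\rangle^{1/2}\le\sum_{d\ge2}\frac{\xi^d}{\sqrt{d!}}\;\le\;\xi^2,\;}
\tag{5.3}
$$

where the last inequality holds for $\xi\le1/2$. The same bound holds for $X-1-U$.

The fluctuations of $X$ are generically of order $\xi$. Equations (4.2) and (5.3) give its distribution to within $\xi^2$ in the quadratic Wasserstein distance, including the rays that have crossed caustics.

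They also measure the error of the Born approximation, since

$$
\langle(Q_{\rm B}-Q)^2\rangle=\iint(1-c)^2\,{\rm d}\varepsilon\,{\rm d}\varepsilon' .
$$

For an extended lens distribution, $Q_{\rm B}-Q$ is of order $\varepsilon$. The Born approximation is thus justified at leading order when $\sqrt a\gg\varepsilon$. It fails at leading order when $\sqrt a$ and $\sqrt\eta$ are at most comparable to $\varepsilon$, however weak the lensing.

#### 5.1.2 Deflectors of arbitrary compactness

For point masses, $\varepsilon$ and $\eta$ are infinite. In this subsection and the next we take $\delta\mathscr R=0$ and assume no finite moment. Since $Q<1$ implies $\mathcal F$, Eq. (2.9) gives, for $0<d<1$ and at any optical depth,

$$
\boxed{\;{\rm Prob}(Q\le1-d^2)\le{\rm Prob}\big(\mathcal F,\ D_{\rm A}\ge d\,D_0\big)\le{\rm Prob}(Q\le-2\ln d).\;}
\tag{5.4}
$$

The two thresholds agree to first order in $1-d$.

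To cover the strongly lensed rays as well, consider $G=X1_{\mathcal F}-(1-Q)_+$. It vanishes outside $\mathcal F$. On $\mathcal F$, the Bonferroni inequalities applied to (2.7) give

$$
0\le G\le\min\Big(1,\ \sum_{k<l}s_k^2s_l^2\Big).
$$

The last sum is the part of $X$ of degree four in the $\gamma_i$. By (5.1), its average over the phases is at most $\sum_{i<j}|\gamma_i\gamma_j|^2$.

Put $\varepsilon_<=\sum\langle|\gamma_i|^21_{|\gamma_i|\le2}\rangle$ and $n_>=\sum{\rm Prob}(|\gamma_i|>2)$. Rays with all $|\gamma_i|\le2$ contribute at most $\varepsilon_<^2/2$ to $\langle G\rangle$. If some $|\gamma_i|>2$, then $\|M\|<1$ requires the other screens, taken alone, to have $Q>1$. This event is independent of screen $i$, and by Markov's inequality its probability is at most $\varepsilon_<+n_>$. These rays contribute at most $n_>(\varepsilon_<+n_>)$. With $\varepsilon_*=\varepsilon_<+4n_>$, we conclude that

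$$
\boxed{\;\left\langle\left|X1_{\mathcal F}-(1-Q)_+\right|\right\rangle\le\frac{\varepsilon_*^2}{2},\qquad
\varepsilon_*=\int\left[2\ell^2c_{\mathscr W}+\int\min(\ell^2|w|^2,4)\,{\rm d}\nu\right]{\rm d}v.\;}
\tag{5.5}
$$

Poisson-distributed point masses have ${\rm d}\nu=\varrho\,{\rm d}|w|/|w|^2$, where $\varrho$ is the modulus of the Ricci focusing that they would produce if smoothed out (see §6.1). Hence $\psi=\varrho q$ and $\varepsilon_*=4\tau$, where $\tau=\int\varrho\,\ell\,{\rm d}v$ is the optical depth. The error (5.5) is then at most $8\tau^2$. The same holds for opaque clumps of any radius, whose kicks are truncated from above.

#### 5.1.3 The edge of the distribution

Suppose that $\psi(v;0,q)=b(v)q^\alpha+\mathcal O(1)$ uniformly, with $\alpha=1$ or $2$, and with $b$ continuous and not identically zero. Let $\lambda_\alpha$ be the lowest eigenvalue of $-\nabla^2+|y|^\alpha$ in the plane, so that $\lambda_2=2$. Appendix B deduces from (4.1) that, as $s\to\infty$,

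$$
-\ln\langle{\rm e}^{-sQ}\rangle\sim\lambda_\alpha(2s)^{\frac{\alpha}{\alpha+2}}\int\left(b^2\ell^\alpha\right)^{\frac1{\alpha+2}}{\rm d}v .
$$

De Bruijn's Tauberian theorem [18, Theorem 4.12.9] states that, for $Q\ge0$ and $0<\beta<1$, the relation $-\ln\langle{\rm e}^{-sQ}\rangle\sim Cs^\beta$ implies

$$
-\ln{\rm Prob}(Q\le u)\sim(1-\beta)\left(C\beta^\beta u^{-\beta}\right)^{1/(1-\beta)}\qquad(u\to0).
$$

For $d=1-x$, both thresholds in (5.4) are asymptotic to $2x$. Hence, as $x\to0$,

$$
\boxed{\;-\ln{\rm Prob}\big(\mathcal F,\ D_{\rm A}\ge(1-x)D_0\big)\sim
\begin{cases}
\dfrac{2}{\sqrt x}\left[\dfrac{\lambda_1}{3}\displaystyle\int(\varrho^2\ell)^{1/3}{\rm d}v\right]^{3/2}&\text{point masses},\\[3mm]
\dfrac1{2x}\left[\displaystyle\int\sqrt{\ell\,C_{\mathscr W}}\,{\rm d}v\right]^2&\text{Gaussian noise}.
\end{cases}\;}
\tag{5.6}
$$

This describes the exact solution of (2.1), at any optical depth. In the Born approximation the total shear has a positive, finite density at zero [8], so the same probability would be proportional to $x$. The difference comes from (2.4). A small $Q$ requires a small shear rate along the whole ray, whereas a small $Q_{\rm B}$ only requires one sum to cancel.

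### 5.2 Exact moments of the squared angular distance

In the rest of Section 5, Ricci noise is allowed, and $\nu$ has finite moments of every order from two upwards. Let $A=\det\boldsymbol{\mathcal D}$, $B=\theta A$, $S=\sigma A$ and $P=\det\dot{\boldsymbol{\mathcal D}}$, where $\theta$ and $\sigma$ are the expansion and shear rates. These quantities are polynomial in $(\boldsymbol{\mathcal D},\dot{\boldsymbol{\mathcal D}})$, hence regular at caustics. Since $P=(\theta^2-|\sigma|^2)A$, they satisfy $|S|^2=B^2-AP$.

Between screens, $\dot A=2B$, $\dot B=P+\mathscr R_0A$ and $\dot P=2\mathscr R_0B$. A screen adds $(r,w)$ to $(\theta,\sigma)$, so it leaves $A$ unchanged and acts as

$$
B\to B+rA,\qquad P\to P+2rB-2\,{\rm Re}(w^*S)+(r^2-|w|^2)A .
\tag{5.7}
$$

On averaging over the phase of $w$, odd powers of ${\rm Re}(w^*S)$ vanish, and even powers become multiples of powers of $|w|^2(B^2-AP)$. The $(m+1)(m+2)/2$ moments of degree $m$ in $(A,B,P)$ therefore form a closed linear system, whatever the noise. For $m=1$ this is the third-order equation of FLU. For $m=2$, multiplying out (5.7) gives

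$$
\boxed{\;
\begin{aligned}
\partial_v\langle A^2\rangle&=4\langle AB\rangle,\\
\partial_v\langle AB\rangle&=2\langle B^2\rangle+\langle AP\rangle+\mathscr R_0\langle A^2\rangle,\\
\partial_v\langle B^2\rangle&=2\langle BP\rangle+2\mathscr R_0\langle AB\rangle+C_{\mathscr R}\langle A^2\rangle,\\
\partial_v\langle AP\rangle&=2\langle BP\rangle+2\mathscr R_0\langle AB\rangle+(C_{\mathscr R}-2C_{\mathscr W})\langle A^2\rangle,\\
\partial_v\langle BP\rangle&=\langle P^2\rangle+\mathscr R_0\langle AP+2B^2\rangle+(3C_{\mathscr R}-2C_{\mathscr W})\langle AB\rangle+C_3\langle A^2\rangle,\\
\partial_v\langle P^2\rangle&=4\mathscr R_0\langle BP\rangle+4(C_{\mathscr R}+C_{\mathscr W})\langle B^2\rangle+2(C_{\mathscr R}-4C_{\mathscr W})\langle AP\rangle\\
&\quad+4C_3\langle AB\rangle+C_4\langle A^2\rangle .
\end{aligned}\;}
\tag{5.8}
$$

Initially $\langle P^2\rangle=1$ and the other five moments vanish. As $A^2=D_{\rm A}^4$, this system gives $\langle D_{\rm A}^4\rangle$, and hence the variance of the signed squared distance, at any lensing strength. Non-Gaussianity enters only through $C_3$ and $C_4$.

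### 5.3 Mean and variance of the angular distance

For every real $Z$,

$$
\left|\sqrt{|1+Z|}-1-\frac Z2\right|\le\min\left(\frac{Z^2}2,|Z|\right),\qquad
\left|\sqrt{|1+Z|}-1-\frac Z2+\frac{Z^2}8\right|\le\frac38|Z|^3 .
\tag{5.9}
$$

For $Z\ge-1$ and $u=\sqrt{1+Z}$, the two remainders are $-Z^2/[2(1+u)^2]$ and $Z^3(u+3)/[8(1+u)^3]$. For $Z<-1$, the bounds follow from $0\le\sqrt{|Z|-1}\le|Z|/2$.

Take $Z=X-1$. The second inequality encloses $\langle D_{\rm A}\rangle$ in terms of moments determined in §5.2:

$$
\left|\frac{\langle D_{\rm A}\rangle}{D_0}-1-\frac{\langle Z\rangle}{2}+\frac{\langle Z^2\rangle}{8}\right|\le\frac38\sqrt{\langle Z^2\rangle\langle Z^4\rangle}.
\tag{5.10}
$$

To second order in the noise, $\langle Z\rangle=a-\varepsilon$ and $\langle Z^2\rangle=4a$. The mean is then $D_0(1-\varepsilon/2)$, which is the post-KDR result of FLU.

We turn to the variance. The two sums in (5.2) are uncorrelated, and the second has variance $\sum_{i\ne j}c_{ij}^2\langle|\gamma_i|^2\rangle\langle|\gamma_j|^2\rangle$. In the white-noise limit, therefore,

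$$
{\rm var}\,U=4a+4\int\ell^3C_3\,{\rm d}v+\eta+g^2 .
$$

By §5.1.1, the standard deviations of $X$ and $U$ differ by at most $\xi^2$. The function $\min(Z^2/2,|Z|)$ has Lipschitz constant 2, so the first remainder in (5.9) is at most $(Y-1)^2/2+2|X-Y|$. For $\xi\le1/2$, the triangle inequality then gives

$$
\boxed{\;
\begin{gathered}
\left|\frac{\sqrt{{\rm var}(D_{\rm A})}}{D_0}-\Sigma\right|\le\frac52\xi^2+\frac12\left\langle(Y-1)^4\right\rangle^{1/2},\\
\Sigma^2=a+\frac{g^2}{4}+\int\ell^3C_3\,{\rm d}v+\frac\eta4 .
\end{gathered}\;}
\tag{5.11}
$$

The error is $\mathcal O(\xi^2)$ whenever $\langle(Y-1)^4\rangle=\mathcal O(\xi^4)$. If rare strong deflections violate this condition, the distributions of §5.1 should be used instead.

The terms $a+g^2/4$ are the integrals of the two source terms in the variance equation of FLU. The other two terms are absent from the Gaussian theory. Its leading-order variance is accurate precisely when their sum is small compared with $a+g^2/4$. For pure Weyl lensing, this criterion is $\eta\ll g^2$.

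In that case a sharper error bound is available. Here ${\rm var}\,Q=g^2+\eta=4\Sigma^2$, and (2.9) implies

$$
\left|\frac{D_{\rm A}1_{\mathcal F}}{D_0}-1+\frac Q2\right|\le\frac{Q^2}{2}.
\tag{5.12}
$$

The standard deviation of $D_{\rm A}1_{\mathcal F}/D_0$ is therefore within $\langle Q^4\rangle^{1/2}/2$ of $\Sigma$.

## 6 Application to a Swiss-cheese model

### 6.1 The noise

We use the Einstein-Straus model of FLU, with smoothness parameter $\bar\alpha$. Each hole has radius $r_{\rm h}$ and contains an opaque clump of mass $M$, Schwarzschild radius $r_{\rm S}$ and radius $r_{\rm c}\ll r_{\rm h}$. Impact positions are uniform over its cross-section.

A ray with impact parameter $b\ll r_{\rm h}$ receives a kick $|w|=2(1+z)r_{\rm S}/b^2$. Holes are met at a rate $3(1-\bar\alpha)(1+z)/(4\langle r_{\rm h}\rangle)$ per unit affine parameter. To leading order in $r_{\rm c}/r_{\rm h}$, the associated white noise has

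$$
{\rm d}\nu=\varrho\;\overline{1_{|w|<w_{\rm m}}}\;\frac{{\rm d}|w|}{|w|^2},\qquad
\varrho=\frac32(1-\bar\alpha)H_0^2\Omega_{\rm m0}(1+z)^5,\qquad
w_{\rm m}=\frac{2(1+z)r_{\rm S}}{r_{\rm c}^2}.
\tag{6.1}
$$

The overline is an average over the holes with weight $r_{\rm h}\propto M^{1/3}$. It follows that $C_{\mathscr W}=\varrho\,\overline{w_{\rm m}}/2$, in agreement with FLU.

We now set $\bar\alpha=0$, the case for which they quote the factor 1.7. Then $\delta\mathscr R=0$, $D_0=v$, $\ell=v(1-v/v_{\rm s})$ and $C_4=\varrho\,\overline{w_{\rm m}^3}/3$. Introduce their parameter $\mathcal A=3H_0^{-1}\overline{r_{\rm S}/r_{\rm c}^2}$, and $\chi=\overline{w_{\rm m}^3}/\overline{w_{\rm m}}^{\,3}$. With ${\rm d}v={\rm d}z/[(1+z)^2H]$, Eq. (3.3) becomes

$$
\varepsilon=\Omega_{\rm m0}\mathcal A\,I_2,\qquad g^2=\Omega_{\rm m0}^2\mathcal A^2I_c,\qquad \eta=\frac4{27}\Omega_{\rm m0}\,\chi\mathcal A^3I_4 ,
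\tag{6.2}
$$

where $I_2=\int j\,{\rm d}z$, $I_4=\int j\,l^2\,{\rm d}z$, $I_c=2\int j\,j_c\,{\rm d}z$, and

$$
l=(1+z)H_0\ell,\qquad j=\frac{H_0}{H}(1+z)^2l^2,\qquad j_c(z)=\int_0^zj(z')\,c^2(z,z')\,{\rm d}z' .
$$

At low source redshift, $I_4=z_{\rm s}^5/630$ and $I_c=z_{\rm s}^6/3150$. The criterion for the Gaussian theory is then

$$
\frac\eta{g^2}=\frac{20\,\chi\mathcal A}{27\,\Omega_{\rm m0}z_{\rm s}}\ll1 .
\tag{6.3}
$$

It depends on the clumps only through their surface densities. At fixed surface density, increasing the number of holes does not restore Gaussianity.

### 6.2 Comparison with published ray tracing

FLU take $z_{\rm s}=1$, $\mathcal A=0.5$, clumps of equal density, and a mass function proportional to $M^{-1.16}{\rm e}^{-M/M_*}$. Thus $w_{\rm m}\propto M^{1/3}$. They also quote the ratio of Kantowski's parameter to theirs,

$$
\frac{\mathcal A_{\rm K}}{\mathcal A}=\frac{\langle M^{4/3}\rangle\langle M^{1/3}\rangle}{\langle M\rangle\langle M^{2/3}\rangle}=1.9 .
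$$

We use it to eliminate $\langle M^{1/3}\rangle$, which is sensitive to the low-mass cutoff, and neglect that cutoff in the remaining ratio:

$$
\chi=\left(\frac{\mathcal A_{\rm K}}{\mathcal A}\right)^2\frac{\langle M\rangle^2}{\langle M^{4/3}\rangle\langle M^{2/3}\rangle}\approx\frac{1.9^2\,\Gamma(0.84)^2}{\Gamma(1.173)\,\Gamma(0.507)}\approx2.8 .
$$

FLU do not state $\Omega_{\rm m0}$. We adopt a flat model with $\Omega_{\rm m0}=0.3$, for which $H_0v_{\rm s}=0.411$. The integrands vanish at both ends, and the interior values, evaluated by hand, are:

| $z$ | 1/8 | 2/8 | 3/8 | 4/8 | 5/8 | 6/8 | 7/8 |
|---|---|---|---|---|---|---|---|
| $H_0v$ | 0.108 | 0.189 | 0.251 | 0.299 | 0.337 | 0.367 | 0.391 |
| $10^2\,l^2$ | 0.80 | 1.63 | 1.80 | 1.49 | 0.97 | 0.47 | 0.12 |
| $10^2\,j$ | 0.96 | 2.25 | 2.80 | 2.56 | 1.82 | 0.95 | 0.26 |
| $10^3\,j_c$ | 0.25 | 1.19 | 2.31 | 2.89 | 2.64 | 1.70 | 0.57 |

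The trapezoidal rule gives $I_2\approx1.45\times10^{-2}$, $I_4\approx1.94\times10^{-4}$ and $I_c\approx5.8\times10^{-5}$. Hence $\varepsilon\approx2.2\times10^{-3}$, $g^2\approx0.28\,\varepsilon^2$ and $\eta\approx0.64\,\varepsilon^2$. The predictions compare as follows.

| Method | $4\,{\rm var}(D_{\rm A})/D_0^2$ | Standard deviation relative to FLU |
|---|---|---|
| Gaussian noise [7] | $g^2$ | 1 |
| Discrete lenses, Born approximation | $\varepsilon^2+\eta$ | 2.4 |
| Eq. (5.11) | $g^2+\eta$ | 1.8 |
| Ray tracing reported in [7] | | 1.7 |

The remaining difference is comparable to the rounding of the quoted inputs. Non-Gaussianity and lens coupling are both needed to reach this agreement. Since $\eta/g^2\propto r_{\rm c}^{-2}$, the Gaussian theory should also deteriorate for more compact clumps, which is the direction of the trend that FLU report.

Finally, we evaluate the remainder in (5.12). Let $m_k=\iint\ell^k|w|^k\,{\rm d}\nu\,{\rm d}v$. All phase-averaged products of the $\gamma_i$ and $\gamma_i^*$ are nonnegative, and $0\le c\le1$, so

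$$
\langle Q^4\rangle\le\langle Q_{\rm B}^4\rangle=24\varepsilon^4+72\varepsilon^2\eta+18\eta^2+16\varepsilon m_6+m_8 .
$$

A clump of mass $M_*$ has $\ell w_{\rm m}<0.105$. The same Gamma-function averages then give $m_6<7\times10^{-3}\eta$ and $m_8<8\times10^{-5}\eta$, whence $\langle Q^4\rangle<125\,\varepsilon^4$. For the noise (6.1), all higher-order propagation effects together change the standard deviation of $D_{\rm A}1_{\mathcal F}$ by less than 3%. The probability of a caustic is at most $\langle Q^4\rangle$, which is below $10^{-8}$.

## 7 Conclusion

We have extended stochastic lensing to non-Gaussian white noises while keeping the coupling between lenses. The squared distance is approximated by $D_0^2[(1-\kappa)^2-Q]$ with explicit second-order errors, and the law of this quantity follows from one radial heat equation. The moment equations and the behaviour near the KDR distance are exact at any lensing strength. The variance formula supplies the criterion sought by FLU and accounts for the discrepancy that they quoted.

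The main limitations concern the model. Beams are infinitesimal, and the statistical results assume independent increments, so they exclude the long-range correlations considered in Ref. [11] and the clustering treatment of Ref. [9]. In addition, at optical depths of order unity, the bulk of the distribution is only bracketed by (5.4). The bounds of Section 2 involve no statistical hypothesis, and remain available for clustered lenses.

## A From thin screens to white noise

Let $L(v)$ be the primitive of the fluctuating part of the tidal matrix in (2.1), with $L(0)=0$. For the noises of Section 3, it is almost surely bounded, and continuous outside a countable set. With $\Pi=\dot{\boldsymbol{\mathcal D}}-L\boldsymbol{\mathcal D}$, Eq. (2.1) becomes

$$
\dot{\boldsymbol{\mathcal D}}=\Pi+L\boldsymbol{\mathcal D},\qquad \dot\Pi=(\mathscr R_0-L^2)\boldsymbol{\mathcal D}-L\Pi .
$$

This ordinary linear system defines the solution for each realisation.

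Sampling $L$ on a grid of spacing $v_{\rm s}/n$ gives step functions $L_n$, which describe thin screens. They converge to $L$ boundedly and almost everywhere. By Grönwall's lemma, $\boldsymbol{\mathcal D}_n\to\boldsymbol{\mathcal D}$ uniformly, and $\boldsymbol{\mathcal D}_n=v\mathbf 1_2+\mathcal O(v^2)$ uniformly in $n$. Integration by parts in (2.3) and (2.4), followed by dominated convergence, shows that $\kappa$, $h$ and $Q$ also converge.

If the limiting ray is caustic-free, so are its approximations for large $n$, and (2.8) passes to the limit. Next suppose that $h+\sqrt Q<1$. By (2.4), $h$ and $Q$ can only decrease when the source is moved closer. The lower bound in (2.8) is then positive for every intermediate source, and it passes to the limit. The limiting ray is therefore caustic-free.

For white noise the screens are independent, and their parameters $a,\varepsilon,\eta,g,\varepsilon_*$ converge to the integrals in the text. Equation (4.1) follows by dominated convergence, and (5.3) and (5.5) by Fatou's lemma.

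Under the assumption of §5.2, the moments of each degree are propagated across a cell of width $\delta v$ by a matrix $1+\mathcal G(v)\,\delta v+o(\delta v)$, where $\mathcal G$ follows from (5.7) and the free evolution. They are thus bounded in $n$ for every degree. This gives uniform integrability, so the moments converge, which justifies (5.8) and (5.11).

## B The Laplace transform at large $s$

We use the interval-splitting method of small-deviation theory; see Ref. [19] for the one-dimensional Gaussian case. Two inequalities are needed for a centred Gaussian process and nonnegative, even, log-concave functionals of it. A deterministic shift of the process cannot increase the mean of such a functional [20]. The mean of a product of such functionals is at least the product of their means [21].

A bounded term in $\psi$ changes the logarithm of (4.1) by a bounded amount, so we take $\psi=bq^\alpha$. Set $T=t^2$, $\zeta=s^{\alpha/2}$ and $p=2/(\alpha+2)$, and rescale $y$ so that its generator is $\nabla^2$. Then

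$$
\langle{\rm e}^{-sQ}\rangle=\mathbb E\exp\left[-\zeta\int_0^\infty f(T)\,|y(T)|^\alpha\,{\rm d}T\right],\qquad T^{1+\alpha/2}f=\frac12\,b\,\ell^{\alpha+1}.
$$

Since $\ell\le{\rm const}\times\min(t,1/t)$, the numbers $\mu_n=2^{n(1+\alpha/2)}\sup_{[2^n,2^{n+1}]}f$ decrease geometrically as $n\to\pm\infty$.

*One interval.* The operator $-\nabla^2+|y|^\alpha$ has a discrete spectrum and a positive ground state. By the Feynman-Kac formula,

$$
-\ln\mathbb E_{y_0}\exp\left[-\int_0^\Theta|y|^\alpha\,{\rm d}T\right]\sim\lambda_\alpha\Theta\qquad(\Theta\to\infty),
$$

uniformly for starting points $|y_0|\le1$. By Brownian scaling, an interval of length $\delta T$ with constant $f>0$ contributes

$$
\exp\left\{-\lambda_\alpha(\zeta f)^p\,\delta T\,[1+o(1)]\right\},
\tag{B.1}
$$

provided that it starts with $|y|\le(\zeta f)^{-p/2}$. At any fixed $T>0$, the probability of this starting condition decreases only as a power of $\zeta$. So (B.1) is also a lower bound without conditioning.

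*Upper bound on the transform.* Keep only a compact range of $T$, partition it, and replace $f$ by its infimum on each interval. By the first Gaussian inequality, the conditional mean for each interval is largest when it starts at $y=0$. The Markov property then bounds the transform by a product of factors (B.1).

*Lower bound on the transform.* Partition $[2^{-m},2^m]$, split the rest of the half-line into dyadic intervals, and replace $f$ by its supremum on each piece. By the second Gaussian inequality, the transform is at least the product of the individual means. The central factors are bounded below by (B.1). By scaling, the dyadic factor of index $n$ is

$$
\mathbb E\exp\left[-\zeta\mu_n\int_1^2|y|^\alpha\,{\rm d}T\right]\ge{\rm e}^{-C(\zeta\mu_n)^p},
$$

with $C$ depending only on $\alpha$. This follows from Jensen's inequality when $\zeta\mu_n\le1$, and from (B.1) otherwise. The sum of $\mu_n^p$ over the outer intervals vanishes as $m\to\infty$.

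Let $\zeta\to\infty$, then refine the partition, and finally let $m\to\infty$. The two bounds coincide, and give

$$
-\ln\langle{\rm e}^{-sQ}\rangle\sim\lambda_\alpha\zeta^p\int_0^\infty f^p\,{\rm d}T .
$$

The substitution $|{\rm d}T|/T=2\,{\rm d}v/\ell$ yields the expression used in §5.1.3.
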